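\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Residual amenability of abelian splittings and 1-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an HNN extension of an amenable group over countable abelian
subgroups is residually amenable if one of the two subgroups embeds in the
abelianisation. So is the fundamental group of any finite graph of countable
residually rationally soluble groups whose edge groups embed in $\q$, but
this fails for edge group $\z\times\z$. As an application, a strong form of
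residual amenability holds for a 2-generator 1-relator group of height 1 if
and only if it holds for the base group. Arzhantseva's question, whether all
1-relator groups are residually amenable, remains open in general.
\end{abstract}

\section{Introduction}

A group is residually amenable if each of its non-trivial elements survives
in some amenable quotient. The property is shared by residually finite and
residually soluble groups and it implies soficity. For finitely presented
groups it is the same as being a limit of amenable groups in the space of
marked groups. Cornulier \cite{cor} showed that it is strictly stronger than
soficity in this class, and Kar and Nikolov \cite{kn} gave an example which is
an amalgam over $\z$ of two linear groups.

Arzhantseva asked in \cite{kou} Problem 18.6 whether every 1-relator group is
residually amenable. Hyperbolic 1-relator groups are residually finite
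according to the recent preprint \cite{oai}, and Linton \cite{lin} has
characterised the 1-relator groups which are residually rationally soluble.
The difficulty lies with groups that have too few finite or soluble images.
The standard examples are HNN extensions over cyclic subgroups, beginning with
Baumslag's group \cite{bam}, all of whose finite images are cyclic. Even this
case is recorded as open in \cite{lin} and in the survey \cite{lnb}.

Little seems to be known about which splittings preserve residual amenability.
Berlai \cite{ber} treats free products, doubles and special HNN extensions.
Kar and Nikolov treat certain amalgams of amenable groups over finite
subgroups, and results on the residual solubility of amalgams can be found in
\cite{km}. Here we consider HNN extensions with an arbitrary isomorphism
between the associated subgroups. The main step is always to make this
isomorphism inner in some amenable group containing the base.

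In Section 2 the base is any amenable group $H$. Theorem \ref{retract} shows
that every embedding into $H$ of a retract of $H$ becomes a conjugation in an
amenable overgroup. Theorem \ref{abelian} does the same for a countable
abelian subgroup which meets the commutator subgroup $H'$ trivially. We also
introduce a strengthening of residual amenability which, by Corollary
\ref{closure}, is inherited by such extensions when the abelian subgroup is
finitely generated. Thus the construction can be repeated.

These results say nothing if both associated subgroups lie in $H'$, so in
Section 3 we remove that restriction for rationally soluble groups. Theorem
\ref{universal} provides one elementary amenable group containing every
countable rationally soluble group, in such a way that all of their
non-trivial elements are conjugate. This leads to Theorem \ref{graph}, on
graphs of residually rationally soluble groups with edge groups of rank at
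most 1. Theorem \ref{ranktwo} shows that the rank cannot be increased, even
for an amalgam of two finitely presented metabelian groups.

Section 4 is about 1-relator groups. For a 2-generator group whose relator
has height 1, Corollary \ref{height} reduces the strengthened form of
Arzhantseva's question to the base group, which has a shorter relator. The
answer is then yes if the base is hyperbolic, is residually rationally
soluble, or is itself one of the groups already dealt with. Corollary
\ref{examples} applies our results to several families from the literature.

We do not settle Arzhantseva's question for arbitrary relators. Section 5
lists this and the other problems where our methods stop.

\section{Amenable Base Groups}

Throughout, $\cA$ is either the class of amenable groups or the class of
elementary amenable groups. In both cases $\cA$ contains the finite and the
soluble groups, and is closed under subgroups, quotients, extensions and
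directed unions.

The rational derived series of $G$ is given by $D_0(G)=G$ and
\[D_{n+1}(G)=\{g\in D_n(G):g^m\in D_n(G)'\mbox{ for some }m\geq 1\}.\]
Its factors are torsion free abelian and any homomorphism $G\to H$ sends
$D_n(G)$ into $D_n(H)$. We call $G$ rationally soluble if some $D_n(G)$ is
trivial, and residually rationally soluble, or {\bf RRS}, if
$\bigcap_n D_n(G)$ is trivial. Free groups are RRS. Subgroups and finite direct
products of RRS groups are RRS, and RRS groups are torsion free.

We say that $G$ is {\bf RRS-by-$\cA$} if it has an RRS normal subgroup $N$
with $G/N\in\cA$. This passes to subgroups and finite direct products. The
first part of the next lemma is essentially in \cite{ber}.

\begin{lem}\label{basic}
Suppose that $G$ is RRS-by-$\cA$. Then $G$ is residually $\cA$. Moreover, for
any finitely generated abelian subgroup $E$ there is an RRS normal subgroup
$N\leq G'$ of $G$ with $G/N\in\cA$ and $N\cap E=1$.
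\end{lem}
\begin{proof}
Take an RRS normal subgroup $M$ with $G/M\in\cA$. On replacing $M$ by $M\cap G'$
we can assume that $M\leq G'$. The subgroups $D_n(M)$ are normal in $G$ and
have trivial intersection. Each $G/D_n(M)$ is soluble-by-$\cA$, so is in $\cA$.
The groups $E\cap D_n(M)$ form a descending chain of finitely generated free
abelian groups with torsion free factors. Hence the chain is eventually
constant, so eventually trivial, and we take $N=D_n(M)$ for large $n$.
\end{proof}

\begin{lem}\label{tree}
Let $G$ be the fundamental group of a graph of groups and let $\pi:G\to D$ be
a homomorphism with $D\in\cA$. If $\pi$ is injective on the edge groups and
$\ker\pi$ meets each vertex group in an RRS group, then $G$ is RRS-by-$\cA$.
\end{lem}
\begin{proof}
The kernel acts on the Bass--Serre tree with trivial edge stabilisers, so it
is a free product of RRS groups $P_j$, some of which may be infinite cyclic
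groups coming from a free factor. Take a non-trivial element of this free
product. For large $n$ all the syllables of its normal form survive in the
groups $P_j/D_n(P_j)$, so the element survives in their free product $P$. The
natural map from $P$ to the direct sum of these groups has a free kernel $M$,
and $D_n(P)\leq M$. Thus $D_{n+i}(P)\leq D_i(M)$ for all $i$, so $P$ is RRS.
It follows that $\ker\pi$ is RRS.
\end{proof}

We now recall the twisted wreath product of B.\,H.\,Neumann \cite{neu}. Suppose
that a subgroup $A$ of $K$ acts by automorphisms on a group $N$. Take the
group of functions $f:K\to N$ which satisfy $f(ka)=a^{-1}\cdot f(k)$ for all
$k\in K$, $a\in A$, and which are supported on finitely many cosets $kA$. This
is a direct sum of copies of $N$ and $K$ acts on it by left translation. We
write $W(K)$ for the semidirect product, which is in $\cA$ if $N$ and $K$ are.

The functions supported on $A$ form the {\it base copy} of $N$, on which $A$
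acts in the given way. If $K\to K_1$ is injective and we use the image of $A$
to define $W(K_1)$, then extending functions by the identity gives an injection
$W(K)\to W(K_1)$ which is the identity on the base copy of $N$. We shall
iterate this construction, much as in the wreath powers of P.\,Hall
\cite{hall}.

\begin{thm}\label{retract}
Let $A$ be a retract of $H\in\cA$ and let $\phi:A\to H$ be any injective
homomorphism. Then there is a group $D\in\cA$ containing $H$, and an element
$t\in D$, such that $tat^{-1}=\phi(a)$ for all $a\in A$.
\end{thm}
\begin{proof}
Write $H=N\rtimes A$. We define groups $K_0\leq K_1\leq\cdots$ in $\cA$ and
embeddings $\iota_j:H\to K_j$, starting with $K_0=H$ and $\iota_0$ the
identity. Given $K_j$ and $\iota_j$, let $\iota_j\phi(a)$ act on $N$ as $a$
does and use the subgroup $\iota_j\phi(A)$ to form $K_{j+1}=W(K_j)$. Let
$\iota_{j+1}$ send $N$ to the base copy and send $a\in A$ to $\iota_j\phi(a)$.
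This is an embedding of $N\rtimes A$.

We claim that there are injective homomorphisms $\theta_j:K_j\to K_{j+1}$, each
extending the previous one, with $\theta_j\iota_j=\iota_{j+1}$. Put
$\theta_0=\iota_1$ and suppose that we have $\theta_j$. As $\theta_j$ sends
$\iota_j\phi(a)$ to $\iota_{j+1}\phi(a)$, it extends to an injection
\[\theta_{j+1}:K_{j+1}=W(K_j)\to W(K_{j+1})=K_{j+2}\]
which matches up the two base copies of $N$. Therefore
$\theta_{j+1}\iota_{j+1}$ and $\iota_{j+2}$ agree on $N$. They agree on $A$
because
\[\theta_{j+1}\iota_{j+1}(a)=\theta_j\iota_j\phi(a)=\iota_{j+1}\phi(a)
=\iota_{j+2}(a).\]
This proves the claim.

We obtain an injective endomorphism $\theta$ of $K=\bigcup_j K_j\in\cA$. Let
$D$ be the ascending HNN extension of $K$ with $tkt^{-1}=\theta(k)$. It is an
extension of a directed union of copies of $K$ by $\z$, so $D\in\cA$. For
$a\in A$ we have $tat^{-1}=\iota_1(a)=\phi(a)$.
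\end{proof}

An abelian subgroup that embeds in the abelianisation need not be a retract,
but we can make it part of one by adjoining roots. The use of wreath products
for this purpose goes back to Baumslag \cite{bamw}.

\begin{lem}\label{roots}
Let $E$ be a subgroup of a countable abelian group $\tilde E$ such that
$\tilde E/E$ is a torsion group. If $K\in\cA$ then, for any embedding
$\alpha:E\to K$, there is a group in $\cA$ containing $K$ in which $\alpha$
extends to an embedding of $\tilde E$.
\end{lem}
\begin{proof}
First suppose that $Q=\tilde E/E$ is finite. The Kaloujnine--Krasner embedding
of $\tilde E$ into $E\wr Q$ sends $e\in E$ to the function on $Q$ whose values
are the conjugates of $e$ by a transversal. This is the constant function $e$,
because $\tilde E$ is abelian. So we can use $K\wr Q$, with $K$ embedded as the
constant functions. In general $\tilde E$ is the union of a chain
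$E=E_0\leq E_1\leq\cdots$ with each $E_{i+1}/E_i$ finite. We apply the finite
case repeatedly and take the union.
\end{proof}

\begin{thm}\label{abelian}
Let $H\in\cA$ and let $E$ be a countable abelian subgroup with $E\cap H'=1$.
For any injective homomorphism $\phi:E\to H$ there is a group $D\in\cA$
containing $H$, and an element $t\in D$, such that $tet^{-1}=\phi(e)$ for all
$e\in E$. Consequently the HNN extension of $H$ along $\phi$ is free-by-$\cA$,
and so is residually $\cA$.
\end{thm}
\begin{proof}
Let $\tilde E$ be the divisible hull of $E$. It is countable and $\tilde E/E$ is
a torsion group. As $E$ embeds in $H/H'$ and $\tilde E$ is divisible, there is a
homomorphism $\chi:H\to\tilde E$ which is the identity on $E$. Similarly
$\chi\phi:E\to\tilde E$ extends to a homomorphism $\psi:\tilde E\to\tilde E$.
Two applications of Lemma \ref{roots} give a group $K\in\cA$ containing $H$ and
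embeddings $\alpha,\beta:\tilde E\to K$, where $\alpha$ extends the inclusion of
$E$ and $\beta$ extends $\phi$.

Embed $H$ in $K\times\tilde E$ by $h\mapsto(h,\chi(h))$. The subgroup
\[A=\{(\alpha(x),x):x\in\tilde E\}\]
is a retract of $K\times\tilde E$, by way of the second coordinate. Also
\[(\alpha(x),x)\mapsto(\beta(x),\psi(x))\]
is an injective homomorphism from $A$ to $K\times\tilde E$. For $e\in E$ it sends
$(e,e)$, which is the image of $e$, to $(\phi(e),\chi\phi(e))$, which is the
image of $\phi(e)$. Theorem \ref{retract} now supplies $D$ and $t$.

The HNN extension maps to $D$ and this map is injective on $H$. Its kernel
therefore acts freely on the Bass--Serre tree, so is free, and Lemma
\ref{basic} applies.
\end{proof}

In particular, if $u$ has infinite order in $H/H'$ then $u$ is conjugate to any
prescribed element of infinite order of $H$ in a suitable overgroup from $\cA$.

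\begin{co}\label{closure}
Let $H$ be RRS-by-$\cA$ and let $E$ be a finitely generated abelian subgroup
with $E\cap H'=1$. Then the following groups are RRS-by-$\cA$:

\noindent
(i) the HNN extension of $H$ along any injective homomorphism $\phi:E\to H$;

\noindent
(ii) any amalgam $H*_E L$ in which $L$ is RRS-by-$\cA$.
\end{co}
\begin{proof}
For (i), Lemma \ref{basic} gives an RRS normal subgroup $N\leq H'$ with
$H/N\in\cA$ and $N\cap\phi(E)=1$. Both $E$ and $\phi(E)$ inject into $H/N$. The
image of $E$ meets $(H/N)'$ trivially because $N\leq H'$. By Theorem
\ref{abelian}, the quotient map on $H$ extends to a homomorphism from the HNN
extension to a group in $\cA$ containing $H/N$. Now use Lemma \ref{tree}.

For (ii), apply (i) to $H\times L$, with $\phi$ taking the copy of $E$ in $H$
to the copy in $L$. By Britton's Lemma, $tHt^{-1}$ and $L$ generate a subgroup
isomorphic to $H*_EL$.
\end{proof}

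\section{Graphs of Soluble Groups}

To deal with subgroups that lie deep in the derived series, we let each term
of the series act on its own coordinate and then allow the coordinates to be
shifted.

Let $X=\rr^{\z}$ and for $x\in X$ write $x_{<i}$ for $(x_j)_{j<i}$. Let $T$ be the
set of maps $g:X\to X$ of the form
\[(gx)_i=a_i(x_{<i})\,x_i+b_i(x_{<i})\qquad(i\in\z).\]
Here $a_i$ and $b_i$ are arbitrary real valued functions, subject to two
conditions: $a_i$ is nowhere zero, and $a_i\equiv1$, $b_i\equiv0$ for all but
finitely many $i$. Such a map can be inverted one coordinate at a time, and
$T$ is a group. Let $T_{m,n}$ be the subgroup of elements which can only alter
the coordinates $m,\ldots,n$.

For $m\leq n$, sending $g\in T_{m,n}$ to $(a_m,b_m)$ defines a homomorphism to a
Cartesian power of the affine group of $\rr$, because $g$ fixes $x_{<m}$. Its
kernel is $T_{m+1,n}$, which is understood to be trivial if $m=n$. Thus each
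$T_{m,n}$ is soluble and $T$ is locally soluble. The shift $\sigma$ of the
coordinates normalises $T$, so
\[U=\langle T,\sigma\rangle\]
is elementary amenable. For $q\in\q$ let $\tau_{i,q}\in T$ add $q$ to $x_i$ and
leave the other coordinates alone.

\begin{thm}\label{universal}
Every countable rationally soluble group $K$ has an embedding in $U$ with the
following property. For each subgroup $E\leq K$ and each injective
homomorphism $\iota:E\to\q$, there is $g\in U$ with
$geg^{-1}=\tau_{0,\iota(e)}$ for all $e\in E$.
\end{thm}
\begin{proof}
Put $K_i=D_i(K)$ and suppose that $K_n=1$. Each $K_i/K_{i+1}$ is countable and
torsion free abelian, so we can regard it as a subgroup of $(\rr,+)$. Following
the Kaloujnine--Krasner construction, we define inductively a free action of
$K/K_i$ on $\rr^i$, starting from the trivial action on a point.

Given this action, choose a point in each orbit. Every $y\in\rr^i$ is the image
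of a chosen point under a unique element of $K/K_i$, and we let
$s(y)\in K/K_{i+1}$ be a lift of that element. For $g\in K/K_{i+1}$ put
\[c(g,y)=s(gy)^{-1}g\,s(y)\in K_i/K_{i+1}\leq\rr.\]
Then $c(gh,y)=c(g,hy)+c(h,y)$, so $g(y,z)=(gy,z+c(g,y))$ defines an action of
$K/K_{i+1}$ on $\rr^{i+1}$. If $g$ is a non-trivial element of $K_i/K_{i+1}$ then
$gy=y$, and $c(g,y)$ is a conjugate of $g$, hence is non-zero. Therefore the
new action is free.

By using the coordinates $0,\ldots,n-1$ of $X$ we obtain an embedding of $K$ in
$T_{0,n-1}$. An element of $K_i\setminus K_{i+1}$ fixes $x_{<i}$ and adds to $x_i$
a nowhere zero function of $x_{<i}$.

Now take $E$, which we may assume is non-trivial. Any two non-trivial elements
of $E$ have a common non-trivial power and the factors $K_i/K_{i+1}$ are
torsion free. Hence there is a single $i$ with
$E\setminus\{1\}\subseteq K_i\setminus K_{i+1}$. If $e\in E$ adds $b_e(x_{<i})$ to
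$x_i$ then, for fixed $x_{<i}$, the map $e\mapsto b_e(x_{<i})$ is an injective
homomorphism from $E$ to $\rr$. It is therefore a non-zero multiple of $\iota$,
say $b_e=\iota(e)b$ for a nowhere zero function $b$. We conjugate by the element
of $T_{i,i}$ which divides $x_i$ by $b(x_{<i})$. After doing so, we can assume
that $E\leq T_{i,n-1}$ and that $e$ adds the constant $\iota(e)$ to $x_i$.

It remains to remove the action on the later coordinates. Choose a transversal
$R$ for $\iota(E)$ in $\rr$. For $x\in X$ let $e_x$ be the unique element of $E$
with $x_i-\iota(e_x)\in R$, and define
\[h(x)=e_x\bigl(\tau_{i,-\iota(e_x)}\,x\bigr).\]
This alters only the coordinates $i+1,\ldots,n-1$. Since $e_x$ depends only on
$x_i$, we have $h\in T_{i+1,n-1}$. Replacing $x$ by $\tau_{i,\iota(e)}x$ replaces
$e_x$ by $ee_x$, so $h\tau_{i,\iota(e)}=eh$. Thus $h^{-1}eh=\tau_{i,\iota(e)}$ for all
$e\in E$, and conjugation by a power of $\sigma$ moves the coordinate $i$ to $0$.
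\end{proof}

\begin{thm}\label{graph}
Let $G$ be the fundamental group of a finite graph of groups in which every
vertex group is countable and RRS, and every edge group embeds in $\q$. Then
$G$ is RRS-by-(elementary amenable). In particular $G$ is residually elementary
amenable.
\end{thm}
\begin{proof}
A subgroup of $\q$ injects into a torsion free quotient as soon as one of its
non-trivial elements survives. As there are finitely many edges, we can choose
$n$ so that, for every vertex group $G_v$, the adjacent edge groups inject into
$G_v/D_n(G_v)$. Embed each of these quotients in $U$ as in Theorem
\ref{universal}, and let $\pi_v:G_v\to U$ be the resulting homomorphisms.

For an edge group $E$, fix an embedding $\iota:E\to\q$. The two ends of the edge
give two homomorphisms from $E$ to $U$. Both are conjugate to
$e\mapsto\tau_{0,\iota(e)}$, so they are conjugate to each other. This remains
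true if we replace any $\pi_v$ by a conjugate.

Working outwards along a spanning tree, we conjugate the $\pi_v$ so that the
two homomorphisms coincide for every edge of the tree. We send the stable
letter of each remaining edge to a suitable conjugating element. The result is
a homomorphism $G\to U$ which is injective on the edge groups and whose kernel
meets $G_v$ in $D_n(G_v)$. Lemmas \ref{tree} and \ref{basic} complete the proof.
\end{proof}

The vertex groups here can be any countable residually torsion free nilpotent
groups, such as free groups and right-angled Artin groups. They can also be
Baumslag--Solitar groups
\[BS(m,n)=\langle a,y\,|\,ya^my^{-1}=a^n\rangle,\qquad mn\neq0.\]
Indeed the natural map from $BS(m,n)$ to $\q\rtimes\z$ is injective on
$\langle a\rangle$, so has a free kernel. This kernel contains $D_2(BS(m,n))$,
and hence $BS(m,n)$ is RRS.

We next show that edge groups of rank 2 behave differently. The example also
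shows that the condition $E\cap H'=1$ cannot be dropped from Theorem
\ref{abelian}. The mechanism is that of Kar and Nikolov \cite{kn}, but here the
rigidity only appears once the two factors are put together.

\begin{thm}\label{ranktwo}
There is an amalgam of two finitely presented, rationally soluble, metabelian
groups over $\z\times\z$ which is not residually amenable.
\end{thm}
\begin{proof}
Let $V=\z[1/2]^2$ and put
\[A=V\rtimes\langle p,d\rangle,\qquad B=V\rtimes\langle q,d_1\rangle,\]
where both acting groups are free abelian of rank 2. Here $d$ and $d_1$ act as
multiplication by 2, while $p$ and $q$ act as
\[\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\mbox{and}\quad
\begin{pmatrix}1&0\\2&1\end{pmatrix}.\]
Each of $A$ and $B$ is metabelian and rationally soluble. Each is an ascending
HNN extension of a polycyclic group, so is finitely presented. Let $G$ be their
amalgam over the subgroup $\z^2$ of $V$.

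Take $1\neq u\in\z^2$ which is not a square in $\z^2$, and put $r=d^{-1}ud$ and
$s=d_1^{-1}ud_1$. Then $r^2=s^2=u$, with $r\in A\setminus\z^2$ and
$s\in B\setminus\z^2$. By the normal form theorem, $r$ and $s$ do not commute.

The two matrices freely generate a subgroup $\Gamma$ of finite index in
$SL_2(\z)$, so $\langle\z^2,p,q\rangle$ is an image of $\z^2\rtimes\Gamma$. The
pair $(\z^2\rtimes\Gamma,\z^2)$ has relative property $(T)$ by \cite{bur}. That
is, any unitary representation of $\z^2\rtimes\Gamma$ with almost invariant
vectors has a non-zero $\z^2$-invariant vector.

Let $\pi$ be a homomorphism from $G$ to an amenable group. Applying relative
property $(T)$ to the regular representation of that group shows that
$\pi(\z^2)$ is finite. Now $\pi(r)$ is conjugate to its square $\pi(u)$, so these
two elements have the same finite order and $\pi(r)\in\langle\pi(u)\rangle$. The
same holds for $\pi(s)$. Thus the commutator of $r$ and $s$ lies in $\ker\pi$.
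\end{proof}

\section{1-relator Groups of Height 1}

An HNN extension over cyclic subgroups of a 1-relator group is again a
1-relator group when the new relation can be used to eliminate a generator.

\begin{thm}\label{subst}
Let $H=\langle Y,y\,|\,r(Y,y)\rangle$, where $Y$ is finite and $r$ is cyclically
reduced and involves both $y$ and some letter of $Y$. For a non-trivial reduced
word $v$ in $Y$, let
\[G=\langle Y,t\,|\,r(Y,tvt^{-1})\rangle.\]
(i) If $y$ or $v$ has infinite order in $H/H'$, then $G$ is RRS-by-$\cA$ if and
only if $H$ is.

\noindent
(ii) If $H$ is RRS then $G$ is RRS-by-(elementary amenable).
\end{thm}
\begin{proof}
By Magnus' Freiheitssatz, $y$ and $v$ have infinite order in $H$. Hence $G$ is
the HNN extension $\langle H,t\,|\,tvt^{-1}=y\rangle$, and in particular
$H\leq G$. Part (i) follows from Corollary \ref{closure}, with $E$ generated by
whichever of $y$ and $v$ has infinite order in $H/H'$. Part (ii) follows from
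Theorem \ref{graph}.
\end{proof}

As in \cite{but}, we say that a relator in $a$ and $t$ has height 1 if it is
conjugate to $w(a,tat^{-1})$, where $w(a_0,a_1)$ is cyclically reduced and
involves both of its letters. We call $H=\langle a_0,a_1\,|\,w\rangle$ the base
group. For these relators the hypothesis in (i) is automatic.

\begin{co}\label{height}
Let $G$ be a 2-generator 1-relator group whose relator has height 1, with base
group $H$. Then $G$ is RRS-by-$\cA$ if and only if $H$ is. In particular $G$ is
residually elementary amenable if $H$ has an RRS subgroup of finite index.
\end{co}
\begin{proof}
The group $H/H'$ is infinite and is generated by $a_0$ and $a_1$, so one of
these has infinite order in it. Apply Theorem \ref{subst}(i). If $H$ has an RRS
subgroup of finite index then, on taking the normal core, $H$ is RRS-by-finite.
\end{proof}

Linton shows in \cite{lin} that one can decide from $w$ whether $H$ is RRS, and
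that this holds whenever $w$ is a positive word which is not a proper power.
The last sentence of Corollary \ref{height} also covers every hyperbolic base.
For by \cite{oai} Theorem 1.1, a hyperbolic 1-relator group has a finite index
subgroup which embeds in a right-angled Artin group, and these groups are
residually torsion free nilpotent by \cite{dk}. This remark is the only result
of ours which depends on \cite{oai}.

We now turn to examples. The groups
\[C(m,n)=\langle a,t\,|\,(tat^{-1})a^m(tat^{-1})^{-1}=a^n\rangle\]
generalise Baumslag's group $C(1,2)$. Brunner \cite{bru} allowed the conjugating
element to be $ta^kt^{-1}$, and Moldavanski\u{\i} and Sibyakova \cite{ms}
considered $t^kat^{-k}$. Baumslag, Miller and Troeger \cite{bmt} replaced $a$ and
$t$ by words. Button \cite{but} gives further groups with only abelian finite
images, some by iterating the substitution $t\mapsto sas^{-1}$ and one with
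first Betti number 2.

\begin{co}\label{examples}
The following 1-relator groups are RRS-by-(elementary amenable), where $k,m,n$
are non-zero integers and $[x,y]=xyx^{-1}y^{-1}$:

\noindent
(i) $\langle Y,t\,|\,(tu^kt^{-1})u^m(tu^kt^{-1})^{-1}=u^n\rangle$, for any finite
set $Y$ and any non-trivial reduced word $u$ in $Y$;

\noindent
(ii) $\langle a,t\,|\,(t^kat^{-k})a^m(t^kat^{-k})^{-1}=a^n\rangle$;

\noindent
(iii) $\langle a,t\,|\,[a,t][t,a^{-1}][a,t]^{-1}=[t,a^{-1}]^2\rangle$;

\noindent
(iv) any group obtained from a 2-generator group on this list by repeatedly
choosing a free basis $\{a,b\}$ in which the cyclically reduced relator involves
both letters, and substituting $sas^{-1}$ for $b$.
\end{co}
\begin{proof}
The group in (i) is the fundamental group of a graph with two vertices and two
edges. The vertex groups are the free group on $Y$ and
$BS(m,n)=\langle a,y\rangle$, and the edges identify $u$ with $a$ and $u^k$ with
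$y$. So Theorem \ref{graph} applies. Note that (i) includes $C(m,n)$.

The group in (ii) is the amalgam of $\langle t\rangle$ and $C(m,n)$ in which
$t^k$ is identified with the stable letter of $C(m,n)$, so we can use Corollary
\ref{closure}(ii).

In (iii) put $a_0=a$, $a_1=tat^{-1}$ and $c=a_1^{-1}a_0$. Then $[t,a^{-1}]=c$ and
$[a,t]=a_1ca_1^{-1}$. Thus the relator has height 1 and the base group is
$C(1,2)$, on the generators $c$ and $a_1$. Both (iii) and (iv) now follow from
Corollary \ref{height}.
\end{proof}

\section{Problem List}

We finish with four questions that the results above do not answer, beginning
with the most general.\\
\hfill\\
{\bf Amenable groups}\\
{\bf 1.} Are any two elements of infinite order in an amenable group $H$
conjugate in some amenable group containing $H$?\\
{\bf Notes:} This is true by Theorem \ref{abelian} if one of them has infinite
order in $H/H'$, and by Theorem \ref{universal} if $H$ is countable and
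rationally soluble. A positive answer would let us remove the condition
$E\cap H'=1$ from Corollary \ref{closure} when $E$ is infinite cyclic and $\cA$
is the class of amenable groups.\\
\hfill\\
{\bf 2.} (Kar and Nikolov \cite{kn}) Is an amalgam of two amenable groups over a
finite subgroup residually amenable?\\
{\bf Notes:} Corollary \ref{closure}(ii) says yes if the finite subgroup embeds
in the abelianisation of one of the factors, whatever the other factor is.\\
\hfill\\
{\bf Hierarchies and 1-relator groups}\\
{\bf 3.} Is every group which is built from free groups by finitely many
amalgams and HNN extensions over cyclic subgroups residually amenable?\\
{\bf Notes:} We can begin with any graph of groups as in Theorem \ref{graph}.
At each later step we need one copy of the edge group to embed in the
abelianisation of its vertex group.\\
\hfill\\
{\bf 4.} (Arzhantseva \cite{kou}) Is every 1-relator group residually
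amenable?\\
{\bf Notes:} Suppose that a 2-generator 1-relator group is not RRS-by-amenable,
and that its relator is as short as possible among such groups. Then that
relator cannot have height 1, by Corollary \ref{height}. For greater heights the
associated subgroups are non-abelian free groups. A natural test case is
$\langle a,b\,|\,(waw^{-1})a(waw^{-1})^{-1}=a^2\rangle$, where $w$ lies in the
normal closure of $a$ and does not commute with $a$ in the free group. We do not
know whether these groups always have a non-cyclic amenable image.

\end{document}
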